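\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\bbP{\mathbb{P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\gauss[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand\qedsymbol{$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf The Projective Meshalkin Theorem by a Single Count}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip

{\it Abstract:}
Beck and Zaslavsky proved an LYM inequality and a size bound for families of
decompositions $(a_1,\dots,a_p)$ of a finite projective geometry in which, for each
$k<p$, the flats in position $k$ include no chain of length $l$. We obtain both results
at once by double counting ordered bases. The proof needs no complements, no
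optimization lemma, and no earlier theorem of Sperner type. It also shows when the LYM
inequality is an equality, and so confirms Beck and Zaslavsky's conjectured description
of the largest families for $l=1$.

\bigskip

\section{Setting the Stage}\label{intro}

We give a short, self-contained proof of the theorem by which Beck and Zaslavsky
\cite{bzproj} carried Meshalkin's generalization of Sperner's theorem from sets to
projective geometries.

A family of sets, or of flats, is \emph{$l$-chain-free} if it has no chain of length
$l$, that is, if each of its chains has at most $l$ members. For $l=1$ it is an
\emph{antichain}. Sperner \cite{sperner} found the largest size of an antichain of
subsets of an $n$-set, and Erd\H{o}s \cite{erdos} did the same for $l$-chain-free
families. Behind Sperner's bound stands the inequality
$\sum_{A}\binom{n}{|A|}^{-1}\le 1$, summed over the antichain, which is due to Lubell
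\cite{lubell}, Yamamoto \cite{yamamoto}, and Meshalkin \cite{meshalkin}. It is the
prototype of an \emph{LYM inequality}.

Meshalkin went on from subsets to ordered partitions. His bound is the case $l=1$ of
part (b) below, and the case $l=1$ of part (a) is due to Hochberg and Hirsch \cite{hh}.
(These authors imposed the antichain condition in all $p$ positions.)

\begin{theorem}[{\cite[Corollary 4.1]{bwz}; \cite{bzsets}}]\label{sets}
Consider a family $\cM$ of ordered partitions $(A_1,\dots,A_p)$ of an $n$-set, with
empty parts allowed. If for each $k<p$ the sets occurring as $A_k$ form an
$l$-chain-free family, then
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{A\in\cM}\binom{n}{|A_1|,\dots,|A_p|}^{-1}\le l^{p-1}$, and
\item[(b)] $|\cM|$ does not exceed the sum of the $l^{p-1}$ largest coefficients
$\binom{n}{\alpha_1,\dots,\alpha_p}$.
\end{enumerate}
\end{theorem}

Now let $\bbP^{\,n-1}(q)$ be a projective geometry of rank $n$ and order $q$. It need
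not be Desarguesian, and for $n=0,1,2$ it is, respectively, empty, a point, or a line
with $q+1$ points. Its flats form a lattice with bottom $\hat0$, top $\hat1$, and rank
function $r$, and a flat of rank $j$ has $(q^j-1)/(q-1)$ points.

Flats $a_1,\dots,a_p$ form a \emph{Meshalkin sequence} $a$ of length $p$ if
\[
a_1\vee\dots\vee a_p=\hat1 \qquad\text{and}\qquad r(a_1)+\dots+r(a_p)=n .
\]
Its \emph{type} is $r(a)=(r(a_1),\dots,r(a_p))$. Thus the types are the $p$-tuples
$\alpha$ of nonnegative integers with sum $n$. We put
\[
j!_q=\prod_{i=1}^j(q^i-1),\qquad
\gauss n\alpha=\frac{n!_q}{\alpha_1!_q\cdots\alpha_p!_q},\qquad
s_2(\alpha)=\sum_{i<j}\alpha_i\alpha_j ,
\]
and abbreviate
\[
m(\alpha)=\gauss n\alpha q^{s_2(\alpha)} .
\]
For a family $\cM$ of sequences, $\cM_k$ denotes the set of flats that occur in position
$k$. In a sum of the $N$ largest values of a function of $\alpha$, each type contributes
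at most one term, and all types contribute if there are fewer than $N$.

Here is the theorem to be proved. It extends the projective Sperner and Erd\H{o}s
theorems of Rota and Harper \cite{rota}.

\begin{theorem}[{\cite[Theorem 5]{bzproj}}]\label{main}
Fix $n\ge0$, $l\ge1$, $p\ge2$, and $q\ge2$. If $\cM$ is a family of Meshalkin sequences
of length $p$ in $\bbP^{\,n-1}(q)$ and $\cM_1,\dots,\cM_{p-1}$ are $l$-chain-free, then
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{a\in\cM}\frac1{m(r(a))}\le l^{p-1}$, and
\item[(b)] $|\cM|$ does not exceed the sum of the $l^{p-1}$ largest values $m(\alpha)$.
\end{enumerate}
\end{theorem}

The proof in \cite{bzproj} first counts the complements of a flat. It derives (a) by
induction on $p$, summing over complements and invoking the Rota--Harper inequality. For
(b) it counts the sequences of each type by a second induction and applies an
optimization lemma of Harper, Klain, and Rota \cite[Lemma 3.1.3]{klain}. The only other
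proof we know, by Huang, Liang, Ma, and Wang \cite[Section 4]{hlmw}, allows $l$ to vary
with $k$ and follows the same route. Our proof omits all these steps. It keeps only the
count of ordered bases, which \cite{bzproj} already needs in order to count complements.

The method is Lubell's \cite{lubell}. Its closest earlier use is the proof of Theorem
\ref{sets}(a) by Beck, Wang, and Zaslavsky \cite[Sections 3 and 4]{bwz}, who show that
one permutation accounts for at most $l^{p-1}$ members of the family; our second step is
their observation, transferred to bases. Averaging over bases was used for families of
single subspaces by Gerbner \cite{gerbner} and by Liu and Yu \cite{liuyu}. Putting a
weight inside the average is also a known device; see \cite{efk} and
\cite[Section 2]{gerbner}. What we add is that these ideas prove Theorem \ref{main}
outright, because $m(\alpha)$ is an ordinary multinomial coefficient with each factorial
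replaced by a number of ordered bases.

The proof is in Section \ref{proof} and depends on nothing after it. In Section
\ref{rigid} we use it to settle the case of equality in (a). That yields the uniqueness
statement conjectured after \cite[Corollary 6]{bzproj}:

\begin{corollary}\label{anti}
Suppose $l=1$ in Theorem \ref{main}. Then $|\cM|=\max_\alpha m(\alpha)$ if and only if
$\cM$ consists of all Meshalkin sequences of a single type, each entry of which is
$\lfloor n/p\rfloor$ or $\lceil n/p\rceil$.
\end{corollary}

Section \ref{partial} treats sequences whose join need not be $\hat1$.

\section{Proof of Theorem \ref{main}}\label{proof}

An \emph{ordered basis} of a flat of rank $j$ is a list of $j$ points whose join is that
flat. One builds it by choosing each point in the flat but outside the join of its
predecessors, so the number of ordered bases is
\[
b_j=\prod_{i=0}^{j-1}\frac{q^j-q^i}{q-1}=\frac{q^{\binom j2}\,j!_q}{(q-1)^j} ,
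\]
with $b_0=1$. Since $\binom n2-\sum_k\binom{\alpha_k}2=s_2(\alpha)$, we have
\begin{equation}\label{ratio}
m(\alpha)=\frac{b_n}{b_{\alpha_1}\cdots b_{\alpha_p}} .
\end{equation}

Say that an ordered basis $B$ of $\hat1$ \emph{fits} a Meshalkin sequence $a$ if $B$
consists of an ordered basis of $a_1$, followed by one of $a_2$, and so on through
$a_p$. Let $\cM(B)$ be the set of members of $\cM$ that $B$ fits.

\smallskip
\emph{Fix $a$, of type $\alpha$.} Any concatenation of ordered bases of $a_1,\dots,a_p$
has $n$ entries and join $\hat1$, so it is an ordered basis of $\hat1$. Hence exactly
$b_{\alpha_1}\cdots b_{\alpha_p}=b_n/m(\alpha)$ ordered bases fit $a$.

\smallskip
\emph{Fix $B=(P_1,\dots,P_n)$.} The members of $\cM(B)$ have distinct types, because the
type says where to cut $B$. Now choose a member one flat at a time. If
$a_1,\dots,a_{k-1}$ have been chosen and their ranks sum to $s$, then $a_k$ belongs to
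the chain
\begin{equation}\label{chain}
\hat0\;<\;P_{s+1}\;<\;P_{s+1}\vee P_{s+2}\;<\;\cdots\;<\;P_{s+1}\vee\dots\vee P_n .
\end{equation}
It also belongs to $\cM_k$, so for $k<p$ there are at most $l$ choices. The last flat
must be the join of the remaining points. Thus $|\cM(B)|\le l^{p-1}$.

\smallskip
Give each type a weight $w(\alpha)\ge0$. By the first step,
\begin{equation}\label{count}
\sum_{a\in\cM}\frac{w(r(a))}{m(r(a))}
=\frac1{b_n}\sum_B\ \sum_{a\in\cM(B)}w(r(a)) .
\end{equation}
By the second, each of the $b_n$ inner sums is at most the sum of the $l^{p-1}$ largest
weights, and so is their average. Taking $w=1$ gives (a), and taking $w=m$ gives (b).
\hfill\qedsymbol

\medskip
A third choice, $w(\alpha)=q^{s_2(\alpha)}$, gives the alternative LYM inequality of
\cite[Proposition 10]{bzproj}. If $\cM_k$ is $l_k$-chain-free for each $k<p$, the same
proof works with $l_1\cdots l_{p-1}$ in place of $l^{p-1}$, which gives the extension in
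\cite{hlmw}.

\section{Rigidity of the LYM Inequality}\label{rigid}

Since \eqref{count} is an identity, it tells us which families make Theorem
\ref{main}(a) tight.

\begin{proposition}\label{equality}
Equality holds in Theorem \ref{main}(a) if and only if there are $l$-element sets
$R_1,\dots,R_{p-1}$ of nonnegative integers, with $\sum_{k<p}\max R_k\le n$, such that
$\cM$ consists of all Meshalkin sequences having $r(a_k)\in R_k$ for every $k<p$.
\end{proposition}

In particular, equality is possible exactly when $n\ge(p-1)(l-1)$. We need a standard
fact, whose proof we include. Write $\cL_j$ for the class of all flats of rank $j$.

\begin{lemma}\label{levels}
A set $\cA$ of flats that has exactly $l$ members in every maximal chain of the lattice
of flats is the union of $l$ classes $\cL_j$.
\end{lemma}

\begin{proof}
Call $f,g\in\cL_j$ \emph{adjacent} if $r(f\wedge g)=j-1$. Then $r(f\vee g)=j+1$, so a
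maximal chain through $f\wedge g<f<f\vee g$ remains a maximal chain when $f$ is replaced
by $g$. Hence $\cA$ contains both or neither of $f$ and $g$.

Given any distinct $f,g\in\cL_j$, choose $h\in\cL_{j-1}$ with $f\wedge g\le h<f$, and a
point $P$ in $g$ but not in $f$. Then $h\vee P$ is adjacent to $f$, and its meet with
$g$ is strictly larger than $f\wedge g$. By repeating this move we reach $g$. So $\cA$
is a union of classes, and there are $l$ of them because a maximal chain meets each
class once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equality}]
By \eqref{count} with $w=1$, equality means that $|\cM(B)|=l^{p-1}$ for every $B$. The
families described have this property: each element of
$R_1\times\dots\times R_{p-1}$ prescribes a way to cut $B$ into $p$ consecutive blocks,
and the joins of the blocks form a member of $\cM(B)$.

Conversely, assume equality. We show for $k=1,\dots,p-1$ in turn that
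$\cM_k=\bigcup_{j\in R_k}\cL_j$ for some $l$-element set $R_k\subseteq\{0,\dots,n\}$.
Suppose this is known for the indices below $k$, and put $s=\sum_{i<k}\max R_i$.

For any $B$, the members of $\cM(B)$ must have $l^{k-1}$ different initial segments
$(a_1,\dots,a_{k-1})$, each with $l$ different continuations $a_k$, since otherwise the
count in Section \ref{proof} would give $|\cM(B)|<l^{p-1}$. These segments have distinct
rank sequences, which therefore exhaust $R_1\times\dots\times R_{k-1}$. In particular,
one segment has rank sum $s$. Thus $s\le n$, and for this fixed $s$ and every $B$ the
chain \eqref{chain} contains $l$ members of $\cM_k$.

Now take any maximal chain $f_0<\dots<f_n$. Choose points
$Q_i\in f_i\setminus f_{i-1}$ and let
\[
B=(Q_{n-s+1},\dots,Q_n,Q_1,\dots,Q_{n-s}) .
\]
Then \eqref{chain} is $f_0<\dots<f_{n-s}$. So the maximal chain contains at least $l$,
hence exactly $l$, members of $\cM_k$. Lemma \ref{levels} supplies $R_k$.

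Finally, for every $B$ the $l^{p-1}$ members of $\cM(B)$ have distinct types, so their
first $p-1$ ranks exhaust $R_1\times\dots\times R_{p-1}$. This gives
$\sum_{k<p}\max R_k\le n$. If $a$ is any Meshalkin sequence with $r(a_k)\in R_k$ for all
$k<p$, choose $B$ to fit $a$. Some member of $\cM(B)$ has the same type as $a$, and
therefore equals $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anti}]
The ratio $b_{j+1}/b_j=q^j(q^{j+1}-1)/(q-1)$ increases strictly with $j$. So if
$\alpha_i\ge\alpha_k+2$, moving one unit from $\alpha_i$ to $\alpha_k$ strictly
increases $m(\alpha)$, by \eqref{ratio}. As $m$ is symmetric, it takes its maximum $m^*$
exactly at the types with all entries $\lfloor n/p\rfloor$ or $\lceil n/p\rceil$. Now
\[
\frac{|\cM|}{m^*}\le\sum_{a\in\cM}\frac1{m(r(a))}\le1 .
\]
The first inequality is tight just when every member has such a type. By Proposition
\ref{equality}, the second is tight just when $\cM$ consists of all sequences of one
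type.
\end{proof}

\section{A ``Partial'' Dividend}\label{partial}

Following \cite{bzproj}, call $(a_1,\dots,a_p)$ a \emph{partial Meshalkin sequence} if
the rank of its join is $r(a_1)+\dots+r(a_p)$. Types are now $p$-tuples $\alpha$ of
nonnegative integers with sum $t\le n$, and we define
\[
\mu(\alpha)=\gauss{n}{\alpha_1,\dots,\alpha_p,n-t}\,q^{s_2(\alpha)}
=\frac{m(\alpha_1,\dots,\alpha_p,n-t)}{q^{t(n-t)}} .
\]

\begin{corollary}\label{partialmain}
If $\cM$ is a family of partial Meshalkin sequences of length $p\ge1$ in
$\bbP^{\,n-1}(q)$ and $\cM_1,\dots,\cM_p$ are $l$-chain-free, then
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{a\in\cM}\frac1{\mu(r(a))}\le l^p$, and
\item[(b)] $|\cM|$ does not exceed the sum of the $l^p$ largest values $\mu(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Say that $B$ fits $a$ if it begins with a concatenation of ordered bases of
$a_1,\dots,a_p$. If $a$ has type $\alpha$ with sum $t$, each such concatenation extends
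to an ordered basis of $\hat1$ in
\[
\prod_{i=t}^{n-1}\frac{q^n-q^i}{q-1}=q^{t(n-t)}b_{n-t}
\]
ways. By \eqref{ratio}, exactly $b_n/\mu(\alpha)$ ordered bases fit $a$, so
\eqref{count} holds with $\mu$ in place of $m$. As before, the members of $\cM(B)$ have
distinct types, and \eqref{chain} allows at most $l$ choices for each of their $p$
flats. Take $w=1$ and $w=\mu$.
\end{proof}

Part (a) is \cite[Corollary 11(a)]{bzproj}. Part (b) sharpens
\cite[Corollary 11(b)]{bzproj}, where the terms are $q^{t(n-t)}\mu(\alpha)$. For
example, when $p=l=1$ and $n=2$ it gives the true maximum $q+1$ in place of $q(q+1)$.
(Thus the larger bound is not always attained for $l=1$, contrary to
\cite[Corollary 12(c)]{bzproj}.) For $p=1$, parts (a) and (b) are exactly the two
inequalities of Rota and Harper \cite{rota}.

\end{document}
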